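# Vibration-tolerant cavity enhancement of V2 centers in free-standing 4H-SiC

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fiber microcavity has enhanced the zero-phonon line (ZPL) of V2 centers in 4H-SiC by a factor of 13.3. Stronger enhancement is hindered by vibrations, because the movable sample is bonded to a cavity mirror. We analyze a free-standing membrane scanned between two rigidly joined mirrors and derive a lower bound on its vibration-averaged Purcell factor that includes coupling to higher transverse modes. With the finesse, roughness and waist already reported for SiC, and a mirror separation stable to 1 pm, the enhancement is at least 180 under 1 nm RMS of sample motion. At this noise level, a bonded membrane with the same waist cannot exceed 6.5, whatever its mirror losses. The choice between even and odd cavity modes guarantees at least 46 for an emitter at any depth. A biconvex, low-absorption sample raises the peak value to at least 630. All results are analytical predictions within paraxial optics.

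## INTRODUCTION

The V2 center in 4H-SiC combines a long-lived spin with narrow optical transitions, but only about 2.3% of its decays produce a ZPL photon. Hessenauer et al. [1] coupled single centers to an open microcavity and obtained an ideal Purcell factor $C_0=13.3$, or an effective Purcell factor $C_\mathrm{eff}=0.30$. This was about half the expected value, which they attributed to imperfect overlap with the mode. They projected $C_\mathrm{eff}=3$ at a finesse of 40 000. At that finesse the resonance is 11.5 pm wide, whereas their setup vibrated by 45 pm RMS, or 16 pm with the fiber touching the sample.

Bonded membranes are described by the theory of air-like and dielectric-like modes [2,3], in which finesse must be traded against vibrations. Köster et al. recently used a dielectric-like mode to reach $C_\mathrm{eff}=4.1$ for tin-vacancy centers in diamond [4]. Dedicated cryogenic platforms now achieve length fluctuations of about 1–15 pm [4–6]. In all of them the scanning stage is part of the cavity spacer.

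Optomechanics offers another arrangement. The frequency of a membrane-in-the-middle cavity is stationary when the membrane is centered on a node or antinode [7]. This geometry has been built with fiber mirrors [8], and a two-fiber platform for hybrid optomechanics operates at 4 K [9]. Monolithic tunable fiber cavities have also been demonstrated [10].

Here we use the stationary point of Ref. [7] to protect the Purcell enhancement of an embedded emitter. We bound the enhancement under vibrations, show that it is available at every emitter depth, and compare it with upper limits for bonded membranes. The derivations are given in the supplement.

## RESULTS AND DISCUSSION

### Sample and cavity design

An a-plane SiC membrane of thickness $d$ is held midway between two identical concave mirrors with radius of curvature $R$. The mirrors share one spacer, which needs only axial tuning. The sample sits on a separate scanner, so an axial displacement $x$ changes the two gaps to $t+x$ and $t-x$.

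We use $\lambda=2\pi/k=917$ nm and $n=2.63$, and take the following from Ref. [1]:

- The total mirror loss is $\ell=2\pi/40\,000=157$ ppm. As in their projection, the stopband is assumed to be centered on the ZPL.
- Each face has roughness $\sigma_\mathrm{RMS}=0.4$ nm.
- The Debye-Waller factor and quantum efficiency give $C_\mathrm{eff}=0.08\times0.286\,C_0$.

We choose $R=32$ µm, $t$ between 2.0 and 2.5 µm (including mirror penetration), and $d$ within 10 nm of $3\lambda/n=1046$ nm. The waist $w$ is then at most 1.66 µm, the value in Ref. [1]. Free-standing SiC membranes with this roughness exist, and V2 lines remain near the lifetime limit down to 0.7 µm thickness [11].

The displacement $x$ and the change $\delta L$ in mirror separation are slow, zero-mean Gaussian variables with RMS values $\sigma_x$ and $\sigma_L$. We assume $\sigma_L=1$ pm, which is 9% of the empty-cavity linewidth. Locked monolithic fiber cavities have reached about 2% of their linewidth at room temperature [10].

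### Cavity characterization

The modes are even or odd about the membrane center. Let $\xi$ and $h$ be the intensities at the emitter depth $z$ and at the faces, relative to an antinode:

$$
\text{even: }\ \xi=\cos^2 nkz,\quad h=\cos^2\tfrac{nkd}{2};\qquad
\text{odd: }\ \xi=\sin^2 nkz,\quad h=\sin^2\tfrac{nkd}{2}.
$$

The ratio of circulating power in the gaps to that in the membrane is $f=h/n+n(1-h)$. A face at an antinode scatters a fraction [3]

$$
S=\frac{(n+1)(n-1)^2}{n}\left(\frac{4\pi\sigma_\mathrm{RMS}}{\lambda}\right)^2=110\ \text{ppm}.
$$

For an emitter on the axis of a cavity at rest,

$$
C_0=\frac{A\,\xi}{\mathcal L},\qquad A=\frac{48}{(nkw)^2}\ge0.05364,\qquad \mathcal L=f\ell+2Sh. \tag{1}
$$

At the chosen thickness, one parity is dielectric-like ($h\approx1$) and gives $C_0\ge190$ at an antinode. The other is air-like ($h\approx0$) and gives $C_0\approx130$ for $w=1.66$ µm, which reproduces the projection of Ref. [1].

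Either parity can be selected by changing the mirror separation by about $\lambda/2$. Their overlaps are $\xi$ and $1-\xi$. If the antinode values are $C_\mathrm{diel}$ and $C_\mathrm{air}$, the better choice therefore gives

$$
\max\{\xi C_\mathrm{diel},\,(1-\xi)C_\mathrm{air}\}\ \ge\ \frac{C_\mathrm{diel}C_\mathrm{air}}{C_\mathrm{diel}+C_\mathrm{air}} \tag{2}
$$

at every depth. The worst case is the depth at which the two choices are equal. A bonded membrane has no such guarantee, because the planar mirror fixes its nodes.

### Cavity enhanced V2 emission

Reflection symmetry makes the resonance frequency even in $x$. A displacement acts only by coupling the resonant parity $a$ to the transverse modes of the other parity $b$.

Let $p_m$ be the coupling weight of the $m$-th such mode and $\theta_m$ its round-trip phase. Define

$$
K^2=\sum_{m\le2}p_m\cot^2\frac{\theta_m}{2},\qquad p_t=\sum_{m>2}p_m.
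$$

Write $\Lambda=\mathcal L/2f$ for the loss per trip from the membrane to a mirror and back. Our main result is that, to leading order in $k\sigma_x$, $k\sigma_L$ and the losses,

$$
\overline{C_0}\ \ge\ \frac{A\xi}{\mathcal L\,(1+W)},\qquad
W=\frac{48K^2(k\sigma_x)^4+4(k\sigma_L)^2}{\Lambda_a^2}+\frac{16\,p_t\,(k\sigma_x)^2}{\Lambda_a\Lambda_b}. \tag{3}
$$

The bar denotes the vibration average. The bound holds even if modes with $m>2$ happen to be resonant. Throughout the design range, $K^2\le0.061$ and $p_t\le6.3\times10^{-8}$. With $\sigma_x$ in nm and $\sigma_L$ in pm, this gives

$$
\begin{aligned}
W_\mathrm{diel}&\le0.053\,\sigma_x^4+0.002\,\sigma_x^2+0.0016\,\sigma_L^2,\\
W_\mathrm{air}&\le1.05\,\sigma_x^4+0.002\,\sigma_x^2+0.031\,\sigma_L^2.
\end{aligned}\tag{4}
$$

For a bonded membrane, sample motion changes the cavity length directly. The standard model [3] then implies

$$
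\overline{C_0}\ \le\ \sqrt{\frac{\pi}{2}}\,\frac{nA}{4k\sigma_x}=\frac{6.45\ \text{nm}}{\sigma_x}\qquad(w=1.66\ \text{µm}). \tag{5}
$$

This limit covers bare and antireflection-coated membranes with any thickness, roughness and mirror loss.

**Table 1.** Vibration-averaged ZPL enhancement $\overline{C_0}$.

| Sample motion $\sigma_x$ | 45 pm | 0.5 nm | 1 nm |
|---|---|---|---|
| Bonded membrane, best possible | ≤ 144 | ≤ 13 | ≤ 6.5 |
| Free-standing, at a dielectric-like antinode | ≥ 190 | ≥ 189 | ≥ 180 |
| Free-standing, any depth | ≥ 75 | ≥ 72 | ≥ 46 |

The free-standing membrane exceeds the bonded limit already at the 45 pm measured in Ref. [1]. At 1 nm it does so by a factor above 27 and retains $C_\mathrm{eff}\ge4.1$.

The waist can also be reduced by curving both faces to follow the wavefront. Such an interface was used as a modeling approximation in Ref. [2], and its lensing effect was noted in Ref. [3]. We take a 40 µm thick sample with faces of radius 21.9 µm, between mirrors with $R\approx23$ µm. The waist is then 0.83 µm. With the same roughness and mirror loss, and bulk absorption of at most 0.02 dB/cm, Eq. (3) gives

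$$
\overline{C_0}\ge630,\qquad C_\mathrm{eff}\ge14\qquad(\sigma_x=1\ \text{nm}) \tag{6}
$$

at the central antinode. A flat bonded membrane with the same concave mirror, gap and losses cannot exceed 465, even at rest.

### Discussion

These values are predictions, and the measured enhancement for this system remains 13.3. They require a rigid mirror pair at cryogenic temperature, and the biconvex sample has yet to be fabricated. The flat free-standing membrane has two scattering faces, so a bonded membrane can outperform it in the quietest setups. Its advantage is guaranteed for $\sigma_x$ between 35 pm and 1 nm.

The model is scalar and paraxial, with ideal mirror shapes. It neglects the weak astigmatism of the extraordinary wave, which would call for slightly elliptical surfaces in the biconvex design. Real mirrors will have their own values of $p_m$ and $\theta_m$.

Three other imperfections can be quantified for the flat design:

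- **Thickness gradient.** A slope of 1 mrad combined with 1 nm of lateral motion lowers the bound from 180 to 171.
- **Unequal mirrors.** Losses of 122 and 35 ppm, which favor one output, lower it to 176.
- **Bulk loss.** If the 70 ppm excess loss of Ref. [1] arose entirely inside the crystal, the static value would fall from 190 to 122. Their similar finesse for two different thicknesses argues against this.

Maximizing $C_0$ does not maximize the photon output, since scattering dominates the dielectric-like loss. With a 1600 ppm output mirror and 70 ppm of other mirror loss, Eq. (1) gives $C_\mathrm{eff}=1.43$ and an escape probability of 71%. At rest, 42% of decays then yield a ZPL photon through that mirror. In Ref. [1], 23% of decays entered the cavity mode.

Finally, $C_0$ refers to an emitter narrower than the cavity. The flat dielectric-like mode is about 1.4 GHz wide, so a 471 MHz line as in Ref. [1] would lose about a quarter of the enhancement. The biconvex mode is only about 70 MHz wide. It requires nearly lifetime-limited emitters and enters strong coupling, so $C_\mathrm{eff}$ in Eq. (6) is a cooperativity and no longer a lifetime reduction.

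### Summary and Outlook

Separating the sample from both mirrors allows a ZPL enhancement of at least 180 under nanometer sample vibrations, with optical losses already demonstrated for SiC. The two mode parities make every emitter depth usable, and a biconvex sample raises the bound to 630. A first test needs no emitter: the resonance of a fiber cavity containing a half-wave SiC membrane should vary quadratically with membrane position, with the small curvature found here. Equation (3) applies equally to other membrane hosts.

## DATA AVAILABILITY

No experimental or simulated data were generated.

---

# Supplementary materials

## I. Cavity modes and emitter coupling

Set $\varphi=nkd/2$ for even parity and $\varphi=nkd/2+\pi/2$ for odd parity, so that $h=\cos^2\varphi$. The field and its derivative are continuous at a face. A standing wave of unit amplitude inside therefore has squared amplitude $\cos^2\varphi+n^2\sin^2\varphi=nf$ outside. Each parity is reflected with a phase $2\alpha$, where

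$$
\tan\alpha=n\tan\varphi,\qquad \frac{d\alpha}{d\varphi}=\frac1f,\qquad
|\cot(\alpha_b-\alpha_a)|=\tfrac12\left(n-\tfrac1n\right)|\sin nkd|. \tag{S1}
$$

A transverse wavevector $k_\perp$ lowers $\varphi$ by $dk_\perp^2/4nk$. To paraxial order, the membrane thus acts as a plane mirror set back by $d/2nf$. This is a modal penetration depth in the sense of Ref. [12]. Each parity forms a plano-concave cavity with diffraction length $L_D$, waist $w$ and Gouy phase $\zeta$:

$$
L_D=t+\frac{d}{2nf},\qquad w^2=\frac\lambda\pi\sqrt{L_D(R-L_D)},\qquad \zeta=\arcsin\sqrt{\frac{L_D}{R}}. \tag{S2}
$$

Let $u$ be the normalized fundamental mode of parity $a$, tuned to resonance. The radial Laguerre-Gauss modes $e_m$ of parity $b$ have round-trip phases

$$
\theta_m=2(\alpha_b-\alpha_a)-2(\zeta_b-\zeta_a)-4m\zeta_b. \tag{S3}
$$

Let $s$ be the field sent out of the membrane by the emitter, normalized to its bulk ZPL power. In bulk, an aligned dipole emits a fraction $3/(nkw)^2$ into one traveling Gaussian beam. Unit power in a parity channel produces two internal waves of power $1/2f$ each, and hence a relative intensity $2\xi/f$ at the emitter. Reciprocity gives

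$$
|\langle u,s\rangle|^2=\frac{6\xi}{f\,(nkw)^2},\qquad\text{so}\qquad \frac{4|\langle u,s\rangle|^2}{\Lambda_a}=\frac{A\xi}{\mathcal L}. \tag{S4}
$$

Since $4/\Lambda_a$ is the resonant enhancement of this channel, Eq. (1) follows. Its prefactor agrees with the standard expression [4].

## II. Derivation of the vibration bound

**Round trip.** Write outgoing fields as pairs of parity components, and let $X$ exchange the parities. At rest, the lossless round trip is a unitary operator $V_0=\mathrm{diag}(V_a,V_b)$, with $V_au=u$ and $V_be_m=e^{i\theta_m}e_m$.

Let $M$ describe the path from a face to its mirror and back. A displacement inserts $e^{ixk_zX}$ before and after $M$. Up to a commutator of order $(kw)^{-4}$, which is beyond paraxial accuracy,

$$
V=V_0\,e^{i\hat\kappa(xX+\delta L/2)},\qquad \hat\kappa=k_z+M^\dagger k_zM,\qquad \|\hat\kappa\|\le2k.
$$

The coupling weights are $p_m=|\langle e_m,\hat\kappa u\rangle|^2/4k^2$.

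With $\Lambda=\mathrm{diag}(\Lambda_a,\Lambda_b)$ and $D=(1-\Lambda)^{1/2}$, the steady field obeys $E=s+VDE$. The power fed into the cavity equals the power it loses, so $C_0=\langle E,\Lambda E\rangle$.

**A variational inequality.** For any trial field $v$, put $r=v-V^\dagger v$ and $\mu=(v+V^\dagger v)/2$. Then

$$
\langle v,s\rangle=\langle v-DV^\dagger v,E\rangle=\big\langle(1-D)\mu+\tfrac12(1+D)r,\ E\big\rangle .
$$

Apply the Cauchy-Schwarz inequality with weight $\Lambda=1-D^2$. The cross term is $\mathrm{Re}\langle\mu,r\rangle$, which vanishes because $V$ is unitary. With $G=4(1-D)/(1+D)=\Lambda+O(\Lambda^2)$, we obtain the exact inequality

$$
4|\langle v,s\rangle|^2\le C_0N,\qquad N=\langle\mu,G\mu\rangle+4\langle r,G^{-1}r\rangle .
$$

The trial field may depend on $x$. A second use of Cauchy-Schwarz, over the vibrations, gives

$$
\overline{C_0}\ \ge\ 4\,\big|\overline{\langle v,s\rangle}\big|^2\big/\,\overline N. \tag{S5}
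$$

**Trial field.** Let $\Pi$ project onto $e_0,e_1,e_2$, set $\tau=\tan(x\hat\kappa/2)$, and choose

$$
v=(u,\chi),\qquad \chi=-2i\,(1-V_b^\dagger)^{-1}\Pi\tau u .
$$

Since $\chi$ is odd in $x$, we have $\overline{\langle v,s\rangle}=\langle u,s\rangle$.

For $\delta L=0$, the identity $e^{-ix\hat\kappa X}=(1+i\tau X)^{-1}(1-i\tau X)$ gives

$$
\begin{aligned}
(1+i\tau X)\,r&=(1-V_0^\dagger)v+i\tau X(1+V_0^\dagger)v\\
&=\Big(-2i\tau\sum_{m\le2}\cot\tfrac{\theta_m}{2}\,e_m\langle e_m,\tau u\rangle,\ \ 2i(1-\Pi)\tau u\Big).
\end{aligned}
$$

To leading order, the two components have norms at most $2K(kx)^2$ and $2\sqrt{p_t}\,k|x|$. The operator $(1+i\tau X)^{-1}$ is a contraction and transfers at most a fraction $k|x|$ of the amplitude between parities.

A change $\delta L$ adds $i\hat\kappa u\,\delta L/2$ to the first component. This term has norm at most $k|\delta L|$. Its interference with the term above is proportional to $x^2\delta L$ and averages to zero.

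Finally, $\langle\mu,G\mu\rangle=\Lambda_a$ to leading order. Using $\overline{x^4}=3\sigma_x^4$, we find $\overline N\le\Lambda_a(1+W)$. Equations (S4) and (S5) then give Eq. (3).

The omitted corrections are the parity transfer just described and terms of relative size $\Lambda$ or $(k\sigma_x)^2\Lambda_b/\Lambda_a$. Together they change $1+W$ by less than 0.2% in Table 1.

## III. Evaluation for the flat membrane

**Geometry.** The interval $2.0\le t\le2.5$ µm contains a resonance of each parity. Equation (S2) gives $t+0.074\ \text{µm}\le L_D\le t+0.53\ \text{µm}$. Hence

$$
1.516\ \text{µm}\le w\le1.66\ \text{µm},\qquad 0.257\le\zeta\le0.313,\qquad |\zeta_a-\zeta_b|\le0.0277 .
$$

**Weights.** At the mirror, the two fundamental modes have equal curvature and squared radii $(\lambda R/\pi)\tan\zeta$. The Laguerre generating function therefore gives $|\langle e_m,u\rangle|=\sqrt{1-\eta^2}\,\eta^m$, where

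$$
\eta=\frac{|\sin(\zeta_a-\zeta_b)|}{\sin(\zeta_a+\zeta_b)}\le0.0535 .
$$

Put $\epsilon=(kw_b)^{-2}\le0.0093$. In the basis $e_m$, the operator $\hat\kappa/2k$ is tridiagonal. Its diagonal entries are $1-\epsilon(2m+1)$, and its $(m,m+1)$ entries have modulus at most $\epsilon(m+1)$. For $m\le50$,

$$
\sqrt{p_m}\le\eta^m+m\epsilon\eta^{m-1}\le(\eta+\epsilon)^m\le0.063^m .
$$

The remaining weights are of order $\eta^{100}$. Summing gives $p_t\le6.3\times10^{-8}$.

**Phases.** A thickness error of 10 nm gives $|\sin nkd|\le0.1793$. Equations (S1) and (S3) then yield

$$
|\theta_0-\pi|\le0.454,\qquad 1.43\le\theta_1\le2.57,\qquad 0.18\le\theta_2\le1.54 .
$$

It follows that $K^2\le0.0534+0.0053+0.0020<0.061$.

**Losses.** In the same thickness range, $h_\mathrm{air}=1-h_\mathrm{diel}\le0.0081$. Thus

$$
\mathcal L_\mathrm{diel}\le281.2\ \text{ppm},\quad \Lambda_\mathrm{diel}\ge352\ \text{ppm},\quad
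\mathcal L_\mathrm{air}\le413.2\ \text{ppm},\quad \Lambda_\mathrm{air}\ge78.5\ \text{ppm}.
$$

Substitution gives Eq. (4). For $\sigma_x=0.045$, 0.5 and 1 nm, the antinode bounds are 190.4, 189.7 and 180.5 for the dielectric-like mode. They are 125.9, 118.3 and 62.3 for the air-like mode. Equation (2) gives the last row of Table 1.

## IV. Limits for a bonded membrane

Equation (1) also holds for a bonded membrane, with its own loss $\mathcal L$ and $1/n\le f\le n$ [3,4]. The loss referred to the air gap is $\mathcal L/f$, and a displacement adds a round-trip phase $2kx$. Therefore

$$
C_0(x)=\frac{A\xi/\mathcal L}{1+(4kfx/\mathcal L)^2},\qquad \int C_0\,dx=\frac{\pi A\xi}{4kf}\le\frac{\pi nA}{4k}.
$$

The Gaussian density is at most $1/(\sqrt{2\pi}\,\sigma_x)$, which proves Eq. (5).

For the static comparison, let the concave and planar mirrors have losses $\ell_c$ and $\ell_p$. An air-like finesse of 40 000 means $\ell_c+\ell_p/n=\ell$. Then

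$$
\mathcal L=f\ell_c+\ell_p+Sh\ \ge\ f\ell+Sh\ \ge\ \ell/n+S=170\ \text{ppm}.
$$

Take $R\ge22.7$ µm and $2\ \text{µm}\le L_D\le R-2\ \text{µm}$. Longer cavities would need a wider mirror than the biconvex design. Equation (S2) gives $w^2\ge1.878$ µm², and hence $C_0<465$.

## V. Biconvex sample

A waist of 0.83 µm in SiC has a Rayleigh length of 6.21 µm. After 20 µm, the beam radius is 2.80 µm, the wavefront radius is 21.9 µm, and the Gouy phase is $\zeta_s=1.270$.

Beyond a matched face, the beam lies 13.16 µm past a virtual waist, with a Rayleigh length of 10.74 µm. For $t$ between 2.0 and 2.5 µm, the matching mirror has $R=22.8$–23.0 µm. The gap adds a Gouy phase $\zeta_g$ between 0.068 and 0.084.

All surfaces are now wavefronts, so both parities share the same transverse modes and $\eta=0$. Only $p_0\le1$ and $p_1\le5\times10^{-5}$ are nonzero, and we let $\Pi$ project onto $e_0$ and $e_1$.

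For mode $m$, the phase $\varphi$ is reduced by $(2m+1)\zeta_s$. Choose the thickness within 10 nm of a value at which the even fundamental is dielectric-like. Its phase then satisfies $|\varphi_0|\le0.0902$ modulo $\pi$. Equation (S1) gives $|\cot(\theta_0/2)|\le0.202$, and

$$
\theta_1=2\arctan\!\big[n\tan(\varphi_0+\tfrac\pi2-2\zeta_s)\big]-2\arctan(n\tan\varphi_0)-4\zeta_g\in[-3.4,\,-2.5].
$$

Thus $K^2<0.042$, and the bound on $W_\mathrm{diel}$ in Eq. (4) still applies. Absorption of 0.02 dB/cm over 80 µm adds 37 ppm to $\mathcal L$. Therefore

$$
\overline{C_0}\ge\frac{4\times0.05364}{319\times10^{-6}\times1.057}>630 .
$$

## VI. Thickness gradient and unequal mirrors

A thickness change $\delta d$ raises $2\alpha$ by $nk\,\delta d/f$ and shortens each gap by $\delta d/2$. It is equivalent to a separation change $\delta L=(n/f-1)\,\delta d$, with $n/f-1\le n^2-1$. A slope of 1 mrad and 1 nm of independent lateral motion therefore add at most 5.92 pm to $\sigma_L$ in quadrature. Equation (4) then gives $\overline{C_0}\ge171$.

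Unequal mirror losses $\ell_1$ and $\ell_2$ add an off-diagonal element $\Delta=(\ell_1-\ell_2)/2$ to $\Lambda$. The inequality (S5) is unchanged, and

$$
\Lambda\ge\Big(1-\frac{|\Delta|}{\sqrt{\Lambda_a\Lambda_b}}\Big)\,\mathrm{diag}(\Lambda_a,\Lambda_b).
$$

For losses of 122 and 35 ppm, $W$ grows by at most a factor of 1.36, which gives $\overline{C_0}\ge176$.
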